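\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nc}{\langle\!\langle x,y\rangle\!\rangle}
\newcommand{\sIn}{s_a^{\mathrm{in}}}
\newcommand{\sOut}{s_a^{\mathrm{out}}}
\newcommand{\tIn}{t_a^{\mathrm{in}}}
\newcommand{\tOut}{t_a^{\mathrm{out}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inv}{inv}

\title{Noncommutative generalized scattering diagrams via Hecke traces}
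\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the generalized cluster scattering diagram of an acyclic quiver to noncommuting variables and prove that the lift is positive. On every wall, the coefficient of every word is a polynomial with nonnegative integer coefficients in the coefficients of the initial wall-functions. This polynomial is the lowest term of an explicit expression in Hecke algebra traces of positive braids. In rank 2 the theorem carries positivity for Kontsevich's noncommutative automorphisms into the Badlands, and for polynomial initial data the wall-functions are algebraic as noncommutative series. Specializations give positive formulas for quantum wall-functions and for tight grading counts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

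Two power series $P_1,P_2$ with constant term $1$ determine a consistent scattering diagram $\mathfrak D(P_1,P_2)$ in the plane \cite{KS,GPS}. Burcroff, Lee and Mou \cite{BLM,BLM2} proved that its wall-function coefficients are polynomials with nonnegative integer coefficients in those of $P_1$ and $P_2$, by counting \emph{tight gradings} of Dyck paths. When the $P_i$ are powers of binomials, the coefficients can also be expressed through Euler characteristics of quiver moduli \cite{RW}. Burcroff, Lee, Mou, Musiker and Reineke \cite{BLMMR} combined the two descriptions. The questions on growth and algebraicity at the end of their paper have since been addressed by Okada \cite{Oka} and Tang \cite{Tan}.

The Dyck path combinatorics behind tight gradings has a noncommutative origin. Kontsevich \cite{Kon} lifted rank-2 mutations to the free skew field and conjectured that their iterates are positive Laurent polynomials. The Laurent property was proved in \cite{BR} and positivity by Lee and Schiffler \cite{LS}. Rupel \cite{Rup} treated general exchange polynomials by means of compatible gradings.

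These noncommutative theorems concern finitely many mutations, so they see only the cluster complex. They say nothing about the \emph{Badlands}, the cone in which the walls are dense. The tight grading formula does cover the Badlands, but it is confined to rank 2 and to commuting variables. Even for $q$-commuting variables its direct analogue fails, as negative coefficients appear \cite{LLRZ}.

We show that the whole scattering diagram nevertheless has a positive noncommutative lift, for arbitrary initial wall-functions and for acyclic quivers of any rank.

\subsection{The noncommutative tropical vertex}

Throughout, the $p_{i,k}$ are commuting indeterminates, and
\[
 P_i(X)=1+\sum_{k\ge1}p_{i,k}X^k,\qquad R=\Z[p_{i,k}],\qquad R_+=\Z_{\ge0}[p_{i,k}].
\]
Consider the following automorphisms of the ring $R\nc$ of noncommutative power series:
\[
 K_1\colon (x,y)\mapsto (x,\ yP_1(x)^{-1}),\qquad K_2\colon (x,y)\mapsto (P_2(y)x,\ y).
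\]
Up to monomial changes of variables these are Kontsevich's maps. There is a unique factorization
\begin{equation}\label{eq:vertex}
 K_2\circ K_1=K_1\circ\Big(\prod_{(d,e)}g_{d,e}\Big)\circ K_2,\qquad
 g_{d,e}\colon (x,y)\mapsto (U_{d,e}\,x,\ y\,W_{d,e}^{-1}).
\end{equation}
The product is over coprime pairs of positive integers, with $e/d$ increasing from left to right. The series $U_{d,e}\in1+yR\nc$ and $W_{d,e}\in1+R\nc x$ involve only words whose bidegree is a multiple of $(d,e)$. If $x$ and $y$ are made to commute, \eqref{eq:vertex} becomes the factorization of \cite{GPS}. Then $U_{d,e}=\mathfrak f^{\,e}$ and $W_{d,e}=\mathfrak f^{\,d}$, where $\mathfrak f$ is the wall-function of $\mathfrak D(P_1,P_2)$ on $\R_{\le0}(d,e)$.

\begin{thm}\label{thm:rank2}
Let $d,e$ be coprime positive integers.
\begin{enumerate}[font=\upshape]
\item The coefficient of every word in $U_{d,e}$ and $W_{d,e}$ lies in $R_+$.
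\item If $P_1$ and $P_2$ are specialized to polynomials, then $U_{d,e}$ and $W_{d,e}$ are algebraic noncommutative series in the sense of Chomsky and Sch\"utzenberger.
\end{enumerate}
\end{thm}

For example, the part of $W_{2,3}$ of bidegree $(2,3)$ is
\begin{equation}\label{eq:example}
 p_{1,2}p_{2,3}\,(y^3x^2+xy^3x)+(p_{1,2}p_{2,1}p_{2,2}+p_{1,1}^2p_{2,3})\,(y^2xyx+yxy^2x).
\end{equation}
Part (2) implies that $\mathfrak f$ is an algebraic function. That statement is the subject of \cite{Tan}, and we claim no novelty for it.

\subsection{Main results}

Let $Q$ be an acyclic quiver with a series $P_i$ at each vertex $i$. In Section~\ref{sec:scat} we attach to $Q$ a directed graph $\Gamma$, which is a union of circles, one for each vertex. Words in $x$ and $y$ are replaced by \emph{balanced} closed walks $w$ in $\Gamma$. Such a walk has a dimension vector $\bd(w)$, and we write $\theta(w)=\theta(\bd(w))$ for $\theta\in\R^{Q_0}$.

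For each $\theta$ and each base point $o$ there are three series of walks. The series $f_{\theta,o}$ is the wall-function at $\theta$. The series $F_o^-$ and $F_o^+$ record the path-ordered products that join $\theta$ to the positive and negative chambers.

In Section~\ref{sec:diagrams} we use $\theta$ to turn a walk $w$ into a diagram $D(w)$ of positive braids. Taking Hecke algebra traces, one for each $P_i$, gives a polynomial $Z(D(w))\in R_+[z]$.

\begin{thm}\label{thm:main}
For a balanced closed walk $w$ whose dimension vector has entry sum $n$, let $\nu(w)\in R_+$ be the coefficient of $z^{n-1}$ in $Z(D(w))$. Then, for every acyclic quiver, every $\theta$ and every $o$,
\[
 f_{\theta,o}=1+\sum_{\theta(w)=0}\nu(w)\,w,\qquad
 F_o^-=1+\sum_{\theta(w)\le0}\nu(w)\,w,\qquad
 F_o^+=1+\sum_{\theta(w)>0}\nu(w)\,w,
\]
where $w$ runs over the nonempty balanced closed walks based at $o$.
\end{thm}

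In particular, we obtain the following consequences.
\begin{itemize}
\item Theorem~\ref{thm:rank2}(1) is the case of the quiver with one arrow.
\item For $\gcd(d,e)=1$, the tight grading counts $\lambda(\mathbf P_1,\mathbf P_2)$ with $\mathbf P_1\vdash d$ and $\mathbf P_2\vdash e$ split into nonnegative contributions of necklaces, each given by Hecke traces (Corollary~\ref{cor:lambda}).
\item The action of the quantum generalized scattering diagram on the initial variables is given by the same positive sums, with a power of $q$ attached to each walk (Proposition~\ref{prop:quantum}).
\item For $P_i=1+X$ the traces count certain factorizations of a long cycle. This gives a cancellation-free formula for the Betti numbers of framed quiver moduli with any stability (Corollary~\ref{cor:betti}).
\end{itemize}

The proof has two steps. We first characterize $F^\pm_o$ by a system of noncommutative Wiener--Hopf equations. We then verify these equations for the traces by pulling one strand of $D(w)$ below all the others and evaluating the result in two ways.

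Several ingredients come from other work. Nonabelian cluster transformations attached to curves on a surface are studied in \cite{STW}, and $\Gamma$ is such a configuration of curves. The traces are those of Geck and Pfeiffer \cite{GP}, and Lemma~\ref{lem:rec} is a form of the reduction used by Jones \cite{Jon}. Lemma~\ref{lem:low} is modelled on the formula of Lickorish and Millett \cite{LM} for the lowest coefficient of the HOMFLY polynomial. The expansions by elbows are Deodhar's distinguished subexpressions \cite{Deo}, whose lowest terms are the maximal Deograms of Galashin and Lam \cite{GL}.

\section{Noncommutative scattering diagrams and Wiener--Hopf equations}\label{sec:scat}

\subsection{The graph of a quiver}

Let $Q$ have vertices $1,\dots,m$, none of them isolated, and arrows $1,\dots,N$. Number the vertices so that every arrow $a\colon s(a)\to t(a)$ has $s(a)<t(a)$.

For each vertex $i$ take an oriented circle $C_i$, and mark on it the arrows incident to $i$ in increasing order. Put one further point, called a \emph{midpoint}, on each arc between cyclically consecutive marks. For each arrow $a$, glue the two points marked $a$ to a single \emph{crossing}. The result is a directed graph $\Gamma$. Four edges meet the crossing $a$, namely
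\[
 \sIn,\ \sOut\subset C_{s(a)}\qquad\text{and}\qquad \tIn,\ \tOut\subset C_{t(a)},
\]
and every edge of $\Gamma$ is one of these for exactly one $a$.

Walks are directed, are multiplied from left to right, and may change circles at crossings. A closed walk, or a family of closed walks, is \emph{balanced of dimension} $\bd=(d_1,\dots,d_m)$ if it uses each edge of $C_i$ exactly $d_i$ times. Equivalently, it uses $\sIn$ and $\sOut$ equally often for each $a$. We put $|\bd|=\sum d_i$. For a midpoint $o\in C_i$, let $\ell_o$ be the walk from $o$ once around $C_i$.

\subsection{The scattering diagram}

Add to $\Gamma$ an edge $\pi_o$ from each midpoint $o$ to one new vertex, and form the completed path algebra over $R$. A \emph{family} $F=(F_o)$ assigns to each midpoint $o$ a series of balanced closed walks based at $o$, with constant term $1$.

Let $o$ be the end of $\tOut$ and $o'$ the start of $\sIn$. Moving the base point along one edge defines two series $F_{t,a}$ and $F_{s,a}$ based at the crossing $a$:
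\[
 F_{t,a}\,\tOut=\tOut F_o,\qquad \sIn F_{s,a}=F_{o'}\,\sIn .
\]
The nonconstant walks in $F_{t,a}$ begin with $\tOut$, and those in $F_{s,a}$ end with $\sIn$. Let $g_F$ be the automorphism that fixes all vertices and all edges $\sIn,\tOut$, and sends
\[
 \pi_o\mapsto F_o\pi_o,\qquad \sOut\mapsto F_{t,a}\,\sOut,\qquad \tIn\mapsto \tIn F_{s,a}^{-1}.
\]
Then $g_F\circ g_{F'}=g_{F''}$ with $F''_o=g_F(F'_o)F_o$, so these automorphisms form a group.

Let $K_i=g_F$, where $F_o=P_i(\ell_o)$ for $o\in C_i$ and $F_o=1$ otherwise. Fix $\theta\in\R^m$. By induction on $|\bd|$ there is a unique factorization
\[
 K_m\circ\cdots\circ K_1=g_+\circ g_0\circ g_-
\]
in which the nonconstant terms of the three families have $\theta>0$, $\theta=0$ and $\theta<0$ respectively. Assigning $g_0$ to the point $\theta$ is the usual way to build a consistent scattering diagram from a group element \cite{GHKK,Bri}.

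\begin{defn}
The series $f_{\theta,o}$, $F_o^-$ and $F_o^+$ are defined by
\[
 g_0(\pi_o)=f_{\theta,o}\pi_o,\qquad g_0g_-(\pi_o)=F_o^-\pi_o,\qquad g_+^{-1}(\pi_o)=(F_o^+)^{-1}\pi_o .
\]
\end{defn}

By the composition rule, $f_{\theta,o}$ is the part of $F_o^-$ with $\theta=0$.

\begin{prop}[Wiener--Hopf equations]\label{prop:WH}
The pair $(F^-,F^+)$ is the unique pair of families, with nonconstant terms satisfying $\theta\le0$ and $\theta>0$ respectively, such that
\begin{equation}\label{eq:WH}
 F_o^-F_o^+=P_i(\xi_o)\qquad\text{for all $i$ and all midpoints }o\in C_i .
\end{equation}
Here $\xi_o$ is obtained from $\ell_o$ by the substitutions $\sOut\mapsto F^-_{t,a}\,\sOut$ and $\tIn\mapsto\tIn F^+_{s,a}$.
\end{prop}

\begin{proof}
Put $\gamma_i=g_+^{-1}K_m\cdots K_{i+1}=g_0g_-K_1^{-1}\cdots K_i^{-1}$, so that $\gamma_{i-1}=\gamma_iK_i$. Let $o\in C_i$. Since $K_j$ fixes $\pi_o$ for $j\neq i$, we have $\gamma_{i-1}(\pi_o)=F_o^-\pi_o$ and $\gamma_i(\pi_o)=(F_o^+)^{-1}\pi_o$. Applying $\gamma_i$ to $K_i(\pi_o)=P_i(\ell_o)\pi_o$ gives $F_o^-F_o^+=P_i(\gamma_i(\ell_o))$.

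An edge $\sOut$ of $C_i$ is moved only by $K_{t(a)}$, and $t(a)>i$. Hence $\gamma_i$ acts on it as $g_0g_-$ does. An edge $\tIn$ of $C_i$ is moved only by $K_{s(a)}$, and $s(a)<i$. Hence $\gamma_i$ acts on it as $g_+^{-1}$ does. Thus $\gamma_i(\ell_o)=\xi_o$.

Finally, \eqref{eq:WH} expresses the terms of $F_o^-+F_o^+$ with $|\bd|=n$ through terms with $|\bd|<n$, and the sign of $\theta$ separates the two summands. This proves uniqueness.
\end{proof}

\begin{exmp}\label{ex:rank2}
Let $Q$ have a single arrow $a$, and put $x=\sOut\sIn$ and $y=\tOut\tIn$. Closed walks at the crossing are words in $x$ and $y$, and $K_1,K_2$ are the maps of the introduction. Take $\theta=(e,-d)$, so that $g_0=g_{d,e}$. With $U=F^-_{t,a}$, $U'=F^+_{t,a}$, $V'=F^-_{s,a}$ and $V=F^+_{s,a}$, the equations read
\begin{equation}\label{eq:WH2}
 UU'=P_2(yV),\qquad V'V=P_1(Ux).
\end{equation}
The series $U_{d,e}$ and $W_{d,e}$ are the parts of $U$ and $V'$ with $\theta=0$.
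\end{exmp}

Solving \eqref{eq:WH} by recursion involves subtraction, so positivity is not visible at this stage.

\section{Hecke traces}

Let $H_n$ be the quotient of the group algebra of the $n$-strand braid group over $\Z[z]$ by the relations $T_j^2=1+zT_j$. We draw braids from left to right and number positions from the bottom. In $h\otimes h'$, the factor $h$ lies below $h'$.

The algebra $H_n$ has a basis of \emph{permutation braids} $T_w$, the positive braids in which any two strands cross at most once. We have
\begin{equation}\label{eq:mult}
 T_wT_j=\begin{cases}T_{ws_j}+zT_w&\text{if the strands ending at $j,j+1$ cross in $T_w$,}\\ T_{ws_j}&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Marked strands}

Let $c_k=T_1\cdots T_{k-1}$, the braid that lifts the bottom strand to position $k$. The elements $c_1,\dots,c_n$ form a basis of $H_n$ as a left module over $1\otimes H_{n-1}$. Define the \emph{entries} $h_{kl}\in H_{n-1}$ of $h\in H_n$ by
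\[
 c_kh=\sum_l(1\otimes h_{kl})\,c_l .
\]
The map $h\mapsto(h_{kl})$ is an algebra homomorphism to matrices over $H_{n-1}$.

A \emph{route} through a positive braid word is a path from left to right. At each crossing it meets, the path goes straight through, except that it may \emph{bounce} if it enters from above. At a bounce the crossing is deleted and the path stays in the upper position. We call the path the \emph{marked strand}.

\begin{lem}\label{lem:route}
For a positive braid word $\beta$, the entry $\beta_{kl}$ is the sum over routes from position $k$ to position $l$ of $z^b\beta'$. Here $b$ is the number of bounces and $\beta'$ is the braid formed by the other strands.
\end{lem}

\begin{proof}
It suffices to treat $\beta=T_j$. We have $c_jT_j=c_{j+1}$ and $c_{j+1}T_j=c_j+zc_{j+1}$. Moreover $c_kT_j$ equals $(1\otimes T_{j-1})c_k$ for $k<j$, and $(1\otimes T_j)c_k$ for $k>j+1$.
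\end{proof}

This rule is symmetric under reflection from left to right.

\subsection{The trace attached to a power series}

We use the following theorem of Geck and Pfeiffer \cite[\S8.2]{GP}. The module $H_n/[H_n,H_n]$ is free over $\Z[z]$, with basis the classes of $c_{\lambda_1}\otimes\cdots\otimes c_{\lambda_r}$ for partitions $\lambda$ of $n$. Here $c_k$ is regarded as an element of $H_k$, and the class does not depend on the order of the factors.

Thus each series $P=1+\sum p_kX^k$ determines unique traces $\tr=\tr_P$ on all the $H_n$ such that
\[
 \tr(h\otimes h')=\tr(h)\tr(h'),\qquad \tr(c_k)=z^{k-1}p_k\quad(c_k\in H_k).
\]
For $P=1+X$ this trace takes the coefficient of the identity in the basis $T_w$.

We also need traces with a \emph{tail}. For $j\ge0$ and $h\in H_n$ with $n\ge1$, put
\[
 \tr^{(j)}(h)=\tr\big(T_1\cdots T_j\,(1_j\otimes h)\big),
\]
where $1_j$ is the identity on $j$ strands. If $h$ is a braid, the tail adds $j$ strands to the component of its closure through the bottom position.

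\begin{lem}\label{lem:rec}
For $h\in H_n$ we have
\[
 \tr^{(j)}(h)=z^jp_{j+1}\tr(h_{11})+\sum_{l\ge2}\tr^{(j+1)}(c_{l-1}h_{1l}).
\]
Consequently, the trace of a positive braid is a polynomial in $z$ and the $p_k$ with nonnegative integer coefficients.
\end{lem}

\begin{proof}
Write $h=\sum_l(1\otimes h_{1l})c_l$. The term $l=1$ gives $\tr(c_{j+1}\otimes h_{11})$. For $l\ge2$ we have $c_l=T_1(1\otimes c_{l-1})$. The element $1_{j+1}\otimes h_{1l}$ commutes with $T_1\cdots T_j$, so it can be moved to the far left and then, by the trace property, to the far right. This gives the formula. Positivity follows from Lemma~\ref{lem:route} by induction on $n$.
\end{proof}

\begin{lem}\label{lem:low}
Let $\beta$ be a braid on $n$ strands whose closure has $c$ components. Then $z^{n-c}$ divides $\tr(\beta)$. The coefficient of $z^{n-c}$ is the product of the corresponding coefficients for the braids $\beta_1,\dots,\beta_c$ formed by the components.
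\end{lem}

\begin{proof}
Deleting a crossing changes the number of components by $\pm1$. For positive $\beta$, Lemmas~\ref{lem:route} and~\ref{lem:rec} therefore show by induction on $n$ that $z^{j+n-c}$ divides $\tr^{(j)}(\beta)$. The general case follows from $T_k^{-1}=T_k-z$.

Changing the sign of a crossing between two different components changes $\tr(\beta)$ by $\pm z\tr(\beta')$, where $\beta'$ has $c-1$ components. This is divisible by $z^{n-c+2}$. We may therefore assume that each component passes over all the later ones. Then $\beta$ is conjugate to $\beta_1\otimes\cdots\otimes\beta_c$.
\end{proof}

\subsection{The element attached to a crossing}

Consider a totally ordered set of $n$ \emph{visits}. Each visit has an \emph{entry} and an \emph{exit}, each of type $s$ or $t$. Suppose that there are $p$ entries of type $s$ and $p$ exits of type $s$. We form two permutation braids, both of which preserve the order within each type.
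\begin{itemize}
\item The \emph{merge} $\mu$ starts with the $s$-entries below the $t$-entries and ends with the given order of the visits.
\item The \emph{split} $\sigma$ starts with the given order and ends with the $s$-exits above the $t$-exits.
\end{itemize}
In both braids every crossing is between a rising line of type $s$ and a falling line of type $t$.

Define a linear map $\Pi\colon H_n\to H_p\otimes H_{n-p}$ as follows. If $w$ takes the lowest $p$ positions to the highest $p$ positions, then $\Pi(T_w)=T_{w_s}\otimes T_{w_t}$, where $w_s$ and $w_t$ are the induced permutations of the two blocks. Otherwise $\Pi(T_w)=0$. By \eqref{eq:mult} and its mirror image,
\begin{equation}\label{eq:bimod}
 \Pi\big((h\otimes h')\,u\,(k'\otimes k)\big)=(h\otimes h')\,\Pi(u)\,(k\otimes k')
\end{equation}
for $h,k\in H_p$ and $h',k'\in H_{n-p}$. The \emph{crossing element} of the set of visits is $\Lambda=\Pi(\mu\sigma)$.

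Repeated use of \eqref{eq:mult} gives
\begin{equation}\label{eq:elbow}
 \Lambda=\sum_Sz^{|S|}\,\Pi(T_{w_S}).
\end{equation}
Here $S$ is a set of crossings of $\mu\sigma$ that are deleted, called \emph{elbows}, and $w_S$ is the resulting permutation. The sum is over those $S$ for which the two strands meeting at each elbow have crossed an odd number of times before it.

\begin{lem}\label{lem:cross}
The entries of $\Lambda$, taken in one of its two tensor factors, are as follows.
\begin{enumerate}[font=\upshape]
\item In the factor $H_p$, consider the entry from the $s$-entry of a visit $v$ to the $s$-exit of a visit $v'$. If $v=v'$, it is the crossing element with $v$ deleted. If $v$ has exit $t$ and $v'<v$, it is $z\Lambda'(1\otimes J)$. Here $\Lambda'$ is the crossing element with $v$ deleted and the exit of $v'$ changed to $t$, and $J$ is the permutation braid raising this exit to the place that $v$ had among the $t$-exits. In all other cases the entry is zero.
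\item In the factor $H_{n-p}$, consider the entry from the $t$-entry of $v'$ to the $t$-exit of $v$. If $v=v'$, it is the crossing element with $v$ deleted. If $v$ has entry $s$ and $v'<v$, it is $z(J\otimes1)\Lambda'$. Here $v$ is deleted, the entry of $v'$ is changed to $s$, and $J$ lowers this entry from the place that $v$ had among the $s$-entries. In all other cases the entry is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is the mirror image of part (1), so we prove (1). We first claim that
\[
 \Pi(u)_{kl}=\Pi(u_{k,\,n-p+l})\qquad(u\in H_n,\ k,l\le p).
\]
Replacing $u$ by $c_ku$ and using \eqref{eq:bimod}, we may assume that $k=1$ and $u=T_w$. Both sides then vanish unless $\Pi(T_w)\ne0$ and the bottom strand ends at $n-p+l$. In that case both are obtained by deleting this strand. This proves the claim.

Now apply Lemma~\ref{lem:route} to $\mu\sigma$. In $\mu$ the marked strand is on a rising line, so it cannot bounce. If $v$ has exit $s$, the same holds in $\sigma$, and we get the case $v=v'$. If $v$ has exit $t$, the marked strand starts $\sigma$ on a falling line. To end at the $s$-exit of $v'$, it must bounce onto the rising line of $v'$, and it cannot bounce again. The two lines meet exactly when $v'<v$.

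After this bounce, the other strand first crosses the falling lines of the visits between $v'$ and $v$. It then crosses the rising lines of the visits below $v'$. The unmarked strands thus form a permutation braid, namely the split for the modified visits followed by $J$ on the $t$-block. We conclude by \eqref{eq:bimod}.
\end{proof}

\section{Diagrams of walks}\label{sec:diagrams}

\begin{defn}
A \emph{diagram} $D$ is a finite family of closed walks in $\Gamma$, without base points, together with a total order on the visits to each vertex of $\Gamma$.

Suppose that $D$ is balanced of dimension $\bd$. For each edge of $C_i$, the orders at its two ends define a permutation braid in $H_{d_i}$. At each crossing $a$, the visits define a crossing element $\Lambda_a\in H_{d_{s(a)}}\otimes H_{d_{t(a)}}$. For each $i$, multiply the factors met along $C_i$ and apply $\tr_{P_i}$. The result is denoted by $Z(D)$. If $D$ is not balanced, put $Z(D)=0$.
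\end{defn}

By \eqref{eq:elbow} and Lemma~\ref{lem:rec}, we have $Z(D)\in R_+[z]$. Given a midpoint $o\in C_i$ visited by $D$, define $Z^{(j)}(D)$ in the same way, but start the product along $C_i$ at $o$ and apply $\tr^{(j)}_{P_i}$. We say that the tail belongs to the walk containing the lowest visit to $o$. Note that $Z^{(0)}=Z$.

\begin{lem}\label{lem:factor}
Let $D$ be a balanced diagram of $c$ walks with $|\bd|=n$. Then $z^{j+n-c}$ divides $Z^{(j)}(D)$. Let $\nu^{(j)}(D)$ be the coefficient of this power. It is the product of the corresponding coefficients for the individual walks, with their induced orders, where an unbalanced walk contributes $0$.
\end{lem}

\begin{proof}
Expand every $\Lambda_a$ by \eqref{eq:elbow}. A set $S$ of elbows contributes $z^{|S|}$ times a product of traces of positive braids, with $j+n$ strands in total. The components of their closures arise from the $c$ walks by reconnecting strands at the elbows. Each elbow changes the number of components by $\pm1$. So this number $c'$ satisfies $c'\le c+|S|$, with equality only if no elbow joins two different walks of $D$.

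By Lemma~\ref{lem:low} the contribution of $S$ is divisible by $z^{|S|+j+n-c'}$. This proves the first assertion. It also shows that only sets $S$ with no elbow between different walks contribute to $\nu^{(j)}(D)$. For such a set to survive the maps $\Pi$, each walk must be balanced.

Whether an elbow is allowed depends only on the two strands that meet there. Also, deleting strands from a permutation braid leaves a permutation braid. So these sets $S$ are independent choices for the individual walks, and their lowest coefficients multiply by Lemma~\ref{lem:low}.
\end{proof}

\subsection{The diagram of a based walk}

Choose real weights on the edges of $\Gamma$ whose sum along $C_i$ is $\theta_i$. The \emph{height} of a walk $u$ is
\[
 h(u)=(\text{total weight of }u,\ -\text{length of }u)\in\R\times\Z,
\]
where $\R\times\Z$ is ordered lexicographically. Heights are additive, and nonempty walks have nonzero height. A nonempty balanced closed walk $w$ has $h(w)<0$ exactly when $\theta(w)\le0$.

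\begin{defn}
Let $w$ be a nonempty closed walk based at a midpoint $o$. Give each visit other than the base visit the height of the initial segment of $w$ leading to it. Give the base visit a height $\eta$, different from those of the other visits to $o$; we allow $\eta=-\infty$. Ordering the visits to each vertex by height defines a diagram $D(w,\eta)$. We put
\[
 D(w)=D(w,0),\qquad \nu(w)=\nu^{(0)}(D(w)),
\]
so that $\nu(w)=0$ if $w$ is not balanced.
\end{defn}

In $D(w,\eta)$ all edges carry the trivial braid, except possibly the two edges at $o$. On these, the base strand moves from $h(w)$ to $\eta$ and then to $0$. For $\eta$ between $0$ and $h(w)$, the product of the two braids is the same permutation braid. Hence
\begin{equation}\label{eq:ends}
 Z(D(w,0))=Z(D(w,h(w))).
\end{equation}

\begin{exmp}
Take the quiver with one arrow, $\theta=(3,-2)$, and the cyclic word $xyxy^2$. Its visits to the crossing have total weights $0,3,1,4,2$. Listed from the bottom, their entries are $t,t,t,s,s$ and their exits are $s,s,t,t,t$. Two sets of elbows contribute, and
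\[
 \Lambda=z^2\,(T_1\otimes T_1T_2T_1+1\otimes T_2T_1).
\]
Since $\tr_{P_2}(T_1T_2T_1)=zp_{2,1}p_{2,2}+z^3p_{2,3}$, the coefficient of $z^4$ in $Z$ is
\[
 p_{1,2}p_{2,1}p_{2,2}+p_{1,1}^2p_{2,3}.
\]
This agrees with \eqref{eq:example}, which can be computed directly from \eqref{eq:WH2}.
\end{exmp}

\section{Proof of Theorems \ref{thm:rank2} and \ref{thm:main}}

For a midpoint $o\in C_i$ define
\[
 \widetilde F_o^\pm=1+\sum_{\pm h(w)>0}\nu(w)\,w,\qquad
 \Xi_o^{(j)}=\sum_w\nu^{(j)}(D(w,-\infty))\,w,
\]
where $w$ runs over the nonempty balanced closed walks based at $o$. Let $\widetilde\xi_o$ be formed from $\widetilde F^\pm$ as in Proposition~\ref{prop:WH}. We evaluate $\Xi_o^{(0)}$ in two ways.

\begin{lem}\label{lem:skein}
We have $\widetilde F_o^-\widetilde F_o^+=1+\Xi_o^{(0)}$.
\end{lem}

\begin{proof}
Fix a balanced $w$ with $|\bd(w)|=n$, and lower $\eta$ from $\min(0,h(w))$ to $-\infty$. At the start, the coefficient of $z^{n-1}$ in $Z(D(w,\eta))$ is $\nu(w)$, by \eqref{eq:ends}. The diagram changes when $\eta$ passes another visit $u$ to $o$. The visits passed are those below both $0$ and $h(w)$. They correspond to the factorizations $w=w_1w_2$ into closed walks at $o$ with $h(w_1)<0<h(w_2)$.

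Let $\beta$ and $\beta'$ be the braids on the edges entering and leaving $o$, just before $\eta$ passes $u$. Afterwards, their product is replaced by
\[
 \beta T_k^2\beta'=\beta\beta'+z\,\beta T_k\beta'.
\]
The braid $\beta T_k\beta'$ belongs to a diagram consisting of the two closed walks $w_1$ and $w_2$, with their base visits adjacent at the height of $u$. This diagram restricts to $D(w_1,h(w_1))$ and $D(w_2,0)$. By Lemma~\ref{lem:factor} and \eqref{eq:ends}, the coefficient of $z^{n-1}$ increases by $\nu(w_1)\nu(w_2)$. Summing over $u$ gives the coefficient of $w$ in $\widetilde F_o^-\widetilde F_o^+$.
\end{proof}

\begin{lem}\label{lem:lap}
For $j\ge0$ we have $\Xi_o^{(j)}=\widetilde\xi_o\,\big(p_{i,j+1}+\Xi_o^{(j+1)}\big)$.
\end{lem}

\begin{proof}
Fix a balanced $w$ with $|\bd(w)|=n$, and apply Lemma~\ref{lem:rec} to the product along $C_i$ in $D(w,-\infty)$. The entries of this product are computed by Lemma~\ref{lem:route} on the edges and by Lemma~\ref{lem:cross} at the crossings. So $Z^{(j)}(D(w,-\infty))$ is a sum over routes of a marked strand that starts with the first edge of $w$ and goes once around $C_i$. On the first edge it can only rise, so it cannot bounce. It bounces at most once at each crossing on $C_i$. It can bounce on the last edge only if it is then on the last step of $w$.

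\smallskip
\emph{Step 1: the routes that contribute.} Consider a route with $b$ bounces that ends at position $l$. Each bounce reconnects two strands, so the bounces turn $w$ into $c\le b+1$ closed curves. If $l=1$, the marked strand closes up and is replaced by the factor $z^jp_{i,j+1}$. If $l\ge2$, it is removed and the tail grows by one. In both cases what remains is a diagram with $|\bd|=n-1$. By Lemma~\ref{lem:factor}, the contribution of the route is divisible by $z^{b+j+n-c}$. Hence the route contributes to $z^{j+n-1}$ only if every bounce splits a curve in two.

Take the bounces in order. At each stage, the curve containing the marked strand consists of the route so far, followed by a final segment of $w$. The route meets each crossing of $C_i$ only once. So a bounce at a crossing splits this curve exactly when the other visit involved lies in the final segment. The bounce then cuts out the closed subwalk between the two visits. A bounce on the last edge never splits the curve, because the final segment is then exhausted.

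By Lemma~\ref{lem:cross}, the possible subwalks $u$ cut out at a crossing $a$ are as follows.
\begin{itemize}
\item If $i=s(a)$, then $u$ begins with $\tOut$, has $h(u)<0$, and is followed by $\sOut$.
\item If $i=t(a)$, then $u$ is preceded by $\tIn$, has $h(u)>0$, and ends with $\sIn$.
\end{itemize}
Thus the contributing routes correspond bijectively to the factorizations $w=w_1w'$, together with a presentation of $w_1$ as $\ell_o$ with at most one such subwalk inserted at each crossing. The walk $w'$ is empty exactly when $l=1$.

\smallskip
\emph{Step 2: their weights.} The remaining diagram consists of the subwalks $u$, together with $w'$ if $l\ge2$. The braids $J$ of Lemma~\ref{lem:cross} lie on distinct edges outside $C_i$, which previously carried trivial braids.

If $i=s(a)$, then $J$ raises the end of $u$ back to its starting height along $\tOut$. So $u$ carries the diagram $D(u^\circ,0)$, where $u^\circ$ is $u$ based at the end of $\tOut$. Its weight $\nu(u^\circ)$ is the coefficient of $u$ in $\widetilde F^-_{t,a}$.

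If $i=t(a)$, then $u$ carries $D(u^\circ,h(u^\circ))$, where $u^\circ$ is $u$ based at the start of $\sIn$. By \eqref{eq:ends}, its weight is the coefficient of $u$ in $\widetilde F^+_{s,a}$.

If $l\ge2$, the factor $c_{l-1}$ in Lemma~\ref{lem:rec} lifts the bottom strand to the position at which $w'$ starts. The last step of $w'$ still falls to the bottom. So $w'$ carries $D(w',-\infty)$, with a tail of length $j+1$.

By Lemma~\ref{lem:factor} these weights multiply. Summing over the presentations of $w_1$ gives the coefficient of $w_1$ in $\widetilde\xi_o$. It is multiplied by $p_{i,j+1}$ if $w'$ is empty, and by the coefficient of $w'$ in $\Xi_o^{(j+1)}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Iterating Lemma~\ref{lem:lap} gives $1+\Xi_o^{(0)}=P_i(\widetilde\xi_o)$. By Lemma~\ref{lem:skein}, the families $\widetilde F^\pm$ therefore satisfy \eqref{eq:WH}. Proposition~\ref{prop:WH} gives $F^\pm=\widetilde F^\pm$. Taking the part of $F_o^-$ with $\theta=0$ gives the formula for $f_{\theta,o}$.
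\end{proof}

In particular, $\nu(w)$ does not depend on the choice of edge weights.

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
Part (1) follows from Theorem~\ref{thm:main} and Example~\ref{ex:rank2}.

For part (2), grade $R\nc$ by the integer $\theta$, so that $x$ has degree $e$ and $y$ has degree $-d$. The degrees in $Ux$ are at most $e$, and those in $yV$ are at least $-d$. By \eqref{eq:WH2}, the degrees in $V=(V')^{-1}P_1(Ux)$ are therefore bounded above, and those in $U=P_2(yV)(U')^{-1}$ are bounded below. So $U$ and $V$ have finitely many nonzero homogeneous components. The identities $V'=P_1(Ux)V^{-1}$ and $U'=U^{-1}P_2(yV)$ then give the same for $V'$ and $U'$.

Let $u_k$ and $v_k$ be the components of degree $k$ of $U+U'-2$ and $V+V'-2$. Each of $U,U',V,V'$ is $1$ plus a finite sum of these unknowns. Equations \eqref{eq:WH2} become
\[
 u_k=\big[P_2(yV)-1-(U-1)(U'-1)\big]_k,\qquad v_k=\big[P_1(Ux)-1-(V'-1)(V-1)\big]_k .
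\]
The right sides are polynomials in $x$, $y$ and finitely many unknowns. They have no constant term, and no term that is a scalar multiple of an unknown. This is a proper algebraic system in the sense of \cite[\S6.6]{Sta}. Hence $U_{d,e}=1+u_0$ and $W_{d,e}=1+v_0$ are algebraic.
\end{proof}

\section{Tight gradings, quantum wall-functions and quiver moduli}

\subsection{Tight grading counts}

For partitions $\mathbf P_1,\mathbf P_2$, put $p_{\mathbf P_1,\mathbf P_2}=\prod_{k\in\mathbf P_1}p_{1,k}\prod_{k\in\mathbf P_2}p_{2,k}$. Let $\lambda(\mathbf P_1,\mathbf P_2)$ be the coefficient of this monomial in the corresponding wall-function of $\mathfrak D(P_1,P_2)$. By \cite{BLM2} it is a number of tight gradings; see \cite[\S4]{BLMMR}.

\begin{cor}\label{cor:lambda}
Let $\gcd(d,e)=1$ and $\theta=(e,-d)$. For walks of dimension $(d,e)$, the weight $\nu$ does not depend on the base point, and
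\[
 \sum_{\mathbf P_1\vdash d,\ \mathbf P_2\vdash e}\lambda(\mathbf P_1,\mathbf P_2)\,p_{\mathbf P_1,\mathbf P_2}=\sum_\gamma\nu(\gamma),
\]
where $\gamma$ runs over the necklaces with $d$ letters $x$ and $e$ letters $y$.
\end{cor}

\begin{proof}
No proper nonempty closed subwalk of $\gamma$ has total weight zero. So the visits to each vertex are ordered by total weight alone, and the diagram does not depend on the base point. Each necklace has exactly $d$ base points on $C_1$. Now compare coefficients of $x^dy^e$ in the commutative image $\mathfrak f^{\,d}$ of $W_{d,e}$.
\end{proof}

\subsection{Quantum wall-functions}

Take variables $X_a,Y_a$ for each arrow $a$, with $X_aY_a=qY_aX_a$ and all other pairs commuting. Put
\[
 x_i=\prod_{s(a)=i}X_a\prod_{t(a)=i}Y_a .
\]
Then $x_ix_j=q^{a_{ij}-a_{ji}}x_jx_i$, where $a_{ij}$ is the number of arrows from $i$ to $j$. So the $x_i$ generate the quantum affine space of $Q$, which we complete and take over $\mathbb Q(q)\otimes R$. Let $\tau_i$ be its automorphism $x_j\mapsto q^{\delta_{ij}}x_j$.

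Let $E_i=E_i(x_i)$ be the series with constant term $1$ satisfying $\tau_i(E_i)=P_i(x_i)E_i$. For $P_i=1+X$ it is the quantum dilogarithm. Factor
\[
 E_1\cdots E_m=A_-A_+,
\]
where $A_\pm$ have constant term $1$, and the other terms have $\theta\le0$ in $A_-$ and $\theta>0$ in $A_+$. The part $A_0$ of $A_-$ with $\theta=0$ is the element that the quantum scattering diagram assigns to $\theta$.

For a walk $w$, let $\varphi(w)$ be obtained by replacing each edge $\sOut$ by $X_a$, each $\tIn$ by $Y_a$, and the other edges by $1$.

\begin{prop}\label{prop:quantum}
For $o\in C_i$ we have $\varphi(F_o^-)=A_-^{-1}\tau_i(A_-)$ and $\varphi(F_o^+)=\tau_i(A_+)A_+^{-1}$. In particular,
\[
 A_0^{-1}\tau_i(A_0)=1+\sum_{\theta(w)=0}\nu(w)\,\varphi(w),
\]
summed over the nonempty balanced closed walks based at $o$. This series has coefficients in $R_+[q^{\pm1}]$.
\end{prop}

\begin{proof}
Put $\Phi_i^-=A_-^{-1}\tau_i(A_-)$ and $\Phi_i^+=\tau_i(A_+)A_+^{-1}$, and let
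\[
 B_i=A_-^{-1}E_1\cdots E_i=A_+E_m^{-1}\cdots E_{i+1}^{-1}.
\]
Then $\Phi_i^-\Phi_i^+=P_i(B_ix_iB_i^{-1})$. For a series $u$ in the $x_j$ we have $X_au=\tau_{t(a)}(u)X_a$ and $uY_a=Y_a\tau_{s(a)}(u)$. The two expressions for $B_i$ therefore give
\[
 B_iX_aB_i^{-1}=\Phi^-_{t(a)}X_a\quad(s(a)=i),\qquad B_iY_aB_i^{-1}=Y_a\Phi^+_{s(a)}\quad(t(a)=i).
\]
The letters of $x_i$ commute, so they may be written in the order in which they occur in $\ell_o$. Hence the $\Phi_i^\pm$ satisfy the image of \eqref{eq:WH} under $\varphi$. That system has a unique solution, by the same induction as in Proposition~\ref{prop:WH}. Finally, take the part with $\theta=0$ and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Betti numbers}

Now let $P_i=1+X$ for all $i$. Suppose that $\bd$ is \emph{$\theta$-coprime}: $\theta(\bd)=0$, and $\theta(\be)\neq0$ whenever $0\le\be\le\bd$ and $\be\ne0,\bd$. Let $M$ be the moduli space of representations of dimension $\bd$ all of whose subrepresentations have $\theta\le0$. It is smooth and projective, has no odd cohomology, and its Poincar\'e polynomial $P_M(q)=\sum_k\dim H^{2k}(M)\,q^k$ counts its points over $\mathbb F_q$ \cite{Rei}.

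Put $n=|\bd|$, and let $i_1\cdots i_n$ be a word with $d_i$ letters equal to $i$. For $k=1,\dots,n$, place a \emph{site} $k$ at height $\theta_{i_1}+\dots+\theta_{i_k}$. These heights are distinct. Initially site $k$ holds a \emph{token} $k$, of type $i_k$. Order the tokens by type, and those of equal type by initial height. A \emph{swap} exchanges the tokens on two sites.

\begin{defn}
A \emph{sorted factorization} is such a word together with a sequence of $n-1$ swaps, each labelled by an arrow, subject to the following conditions. The swaps labelled $a$ form \emph{round $a$}.
\begin{enumerate}
\item Each swap moves the smaller token down.
\item The rounds occur in increasing order. Within a round the swaps are distinct, and are ordered by increasing height of the upper site, then by decreasing height of the lower site.
\item At the end of round $a$, the lower site of each of its swaps holds a token of type $s(a)$, and the upper site holds a token of type $t(a)$.
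\item At the end of the last round, site $k$ holds token $k+1$, modulo $n$.
\end{enumerate}
Let $\inv$ be the number of triples $(a,k,l)$ with $k<l$ such that site $k$ holds a token of type $s(a)$ just after round $a$, and site $l$ holds a token of type $t(a)$ just before round $a$. Put $\area=\inv-\sum_i\binom{d_i}{2}$.
\end{defn}

\begin{cor}\label{cor:betti}
For every vertex $r$,
\[
 \frac{q^{d_r}-1}{q-1}\,P_M(q)=\sum q^{\area},
\]
where the sum is over the sorted factorizations with $i_1=r$.
\end{cor}

\begin{proof}
Put $x^{\be}=q^{\sum_i\binom{e_i}2}\prod_aY_a^{e_{t(a)}}X_a^{e_{s(a)}}$. Then $x^{\be}x^{\be'}=q^{-\langle\be,\be'\rangle}x^{\be+\be'}$, where $\langle\ ,\ \rangle$ is the Euler form of $Q$. For a prime power $q$ we have $E_1\cdots E_m=\sum_Vx^{\dim V}/|\mathrm{Aut}\,V|$, summed over isomorphism classes of representations over $\mathbb F_q$. By the Harder--Narasimhan factorization \cite{Rei}, $A_0$ is the same sum over the semistable $V$ with $\theta(\dim V)=0$. As $\bd$ is $\theta$-coprime, the coefficient of $x^{\bd}$ in $A_0^{-1}\tau_r(A_0)$ is $(q^{d_r}-1)P_M(q)/(q-1)$.

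We compute this coefficient by Proposition~\ref{prop:quantum}. Let $o_i$ be the midpoint of $C_i$ just before its smallest mark, and put the whole weight $\theta_i$ on the edge entering $o_i$. A walk $w$ of dimension $\bd$ based at $o_r$ is cut into $n$ pieces by its visits to the points $o_i$. Suppose the $k$th piece starts at $o_{i_k}$. It meets crossings in increasing order, and up to a common shift its visits have the height of site $k$. By coprimality all edge braids of $D(w)$ are trivial.

So $Z(D(w))$ is the coefficient of the identity in $\Lambda_1\cdots\Lambda_N$. Expand this product from the left by \eqref{eq:bimod} and \eqref{eq:mult}, and call the strands tokens. An elbow is allowed exactly when the lower of its two strands is the larger token. No elbow can occur in a merge. An elbow in the split at $a$ is a swap between a lower site with exit $s$ and an upper site with exit $t$, and (2) is an order in which these crossings occur. The map $\Pi$ imposes (3), and taking the coefficient of the identity imposes (4). The swaps determine $w$, since they determine the type of each site at all times. Hence $\nu(w)$ is the number of sorted factorizations with underlying walk $w$.

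Finally, moving all letters $Y_a$ to the left gives $\varphi(w)=q^{\area}x^{\bd}$.
\end{proof}

If $d_r=1$, the sum is $P_M(q)$ itself. This includes all the smooth models of Engel and Reineke \cite{ER}, which are moduli spaces of this kind for a quiver with a framing vertex. For trivial stability they have a positive formula through the cell decomposition in \cite{ER}. For general stability the formulas of \cite{Rei,ER} are alternating sums of rational functions.

\begin{exmp}
Take the Kronecker quiver with $N$ arrows, $\bd=(1,2)$, $\theta=(2,-1)$ and $r=1$. A sorted factorization swaps sites $1,2$ in some round $a$, and then sites $2,3$ in a round $b>a$. Its area is $a+b-3$. The sum is the Poincar\'e polynomial of $M=\mathrm{Gr}(2,N)$.
\end{exmp}

\section{Final remarks}

\subsection{Roots of wall-functions}

The series $U_{d,e}$ and $W_{d,e}$ lift the powers $\mathfrak f^{\,e}$ and $\mathfrak f^{\,d}$ by which a wall acts on $x$ and $y$. Theorem~\ref{thm:rank2} therefore does not contain the positivity of $\mathfrak f$ itself proved in \cite{BLM2}, except in the primitive degree of Corollary~\ref{cor:lambda} or when $d=1$ or $e=1$.

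This limitation cannot be removed compatibly with quantization. Take $P_1=1+x^2$ and $P_2=1+y^3$. By \eqref{eq:example}, the first nonconstant term of $\varphi(W_{2,3})$ is $(1+q^3)Y^3X^2$. The quantum analogue of taking a square root divides this coefficient by $1+q$, which leaves $1-q+q^2$. This is the negative coefficient observed in \cite{LLRZ}.

\subsection{Relation with stable trees}

The swaps of a sorted factorization form a tree on the tokens, since $n-1$ transpositions whose product is an $n$-cycle always do. Its vertices and edges are labelled by vertices and arrows of $Q$, as for the stable trees of Weist \cite{Wei}. A bijection between stable trees and tight gradings is asked for in \cite{BLMMR}. Corollaries~\ref{cor:lambda} and~\ref{cor:betti} express tight grading counts and Euler characteristics through the same diagrams, but we do not construct a bijection.

\subsection{Oriented cycles}

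Acyclicity was used in Proposition~\ref{prop:WH} to identify the solution of the Wiener--Hopf equations with a scattering diagram, and again in Proposition~\ref{prop:quantum}. We prove nothing about cluster scattering diagrams of quivers with oriented cycles. There a noncommutative lift would have to take a potential into account.

\begin{thebibliography}{BLMMR}

\bibitem[BR]{BR} A. Berenstein and V. Retakh, \emph{A short proof of Kontsevich's cluster conjecture}, C. R. Math. Acad. Sci. Paris 349 (2011).

\bibitem[Bri]{Bri} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).

\bibitem[BLM1]{BLM} A. Burcroff, K. Lee and L. Mou, \emph{Scattering diagrams, tight gradings, and generalized positivity}, Proc. Natl. Acad. Sci. USA 122 (2025).

\bibitem[BLM2]{BLM2} A. Burcroff, K. Lee and L. Mou, \emph{Positivity of generalized cluster scattering diagrams}, preprint, 2025.

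\bibitem[BLMMR]{BLMMR} A. Burcroff, K. Lee, L. Mou, G. Musiker and M. Reineke, \emph{Cluster scattering diagrams via quiver moduli and tight gradings}, arXiv:2511.14672.

\bibitem[Deo]{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem[ER]{ER} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).

\bibitem[GL]{GL} P. Galashin and T. Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. 173 (2024).

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[GPS]{GPS} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

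\bibitem[Jon]{Jon} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Noncommutative identities}, arXiv:1109.2469.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[LLRZ]{LLRZ} K. Lee, L. Li, D. Rupel and A. Zelevinsky, \emph{Greedy bases in rank 2 quantum cluster algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).

\bibitem[LS]{LS} K. Lee and R. Schiffler, \emph{Proof of a positivity conjecture of M. Kontsevich on non-commutative cluster variables}, Compos. Math. 148 (2012).

\bibitem[LM]{LM} W. B. R. Lickorish and K. C. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem[Oka]{Oka} S. Okada, \emph{On Douglas' conjecture for $m$-Kronecker quivers}, arXiv:2611.04862.

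\bibitem[Rei]{Rei} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem[RW]{RW} M. Reineke and T. Weist, \emph{Refined GW/Kronecker correspondence}, Math. Ann. 355 (2013).

\bibitem[Rup]{Rup} D. Rupel, \emph{Rank two non-commutative Laurent phenomenon and pseudo-positivity}, Algebr. Comb. 2 (2019).

\bibitem[STW]{STW} V. Shende, D. Treumann and H. Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem[Sta]{Sta} R. P. Stanley, \emph{Enumerative combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem[Tan]{Tan} Tang, \emph{Algebraicity of rank-two scattering wall functions}, preprint, October 2026; as cited in arXiv:2612.37252.

\bibitem[Wei]{Wei} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).

\end{thebibliography}

\end{document}
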